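# Optimal regularized estimation in network experiments in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax risk $R^*$ of a randomized experiment on a network is the smallest worst-case mean squared error attainable by any design and estimator. The known efficiently computable bounds on $R^*$ can be polynomially far apart, and Kandiros, Harshaw and Sävje have conjectured that sharpening them is computationally hard. We prove such hardness and determine the exact exponent of the loss. For $n$ units whose outcomes have bounded $q$-th moments, $2\le q\le\infty$, we construct a design and a biased linear estimator from a convex program. They are computable in polynomial time and have risk $O((\sqrt n\,R^*)^\theta)$, where $\theta=(4q-4)/(3q-4)$. Unless $\mathsf{NP}=\mathsf{RP}$, no efficiently samplable design improves this guarantee by a power of $n$, at any polynomial scale of $R^*$ and whatever estimator is used. Moreover, $R^*$ can be approximated in polynomial time within a factor $O(\sqrt n)$, while approximation within $n^{1/2-\varepsilon}$ is NP-hard.

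## 1 Introduction

### 1.1 Setup

Let $G$ be a known graph on units $1,\dots,n$, and let $N[i]$ be the closed neighborhood of unit $i$. An experimenter chooses an assignment $z\in\{0,1\}^n$ and observes the outcomes $y_i(z|_{N[i]})$, $i=1,\dots,n$. The functions $y_i$ are fixed and unknown. Given two distinct *exposures* $e_{i,0},e_{i,1}\in\{0,1\}^{N[i]}$ for each unit, the quantity of interest is

$$\tau=\frac1n\sum_{i=1}^n\big(y_i(e_{i,1})-y_i(e_{i,0})\big).\tag{1.1}$$

A standard example is the *direct effect*. There, $e_{i,1}$ treats $i$ and none of its neighbors, and $e_{i,0}$ treats nobody in $N[i]$. We work under the following a priori information.

**Assumption 1.** For a fixed $q\in[2,\infty]$ it holds that
$$\frac1{2n}\sum_{i=1}^n\big(|y_i(e_{i,0})|^q+|y_i(e_{i,1})|^q\big)\le1.$$
For $q=\infty$, this means that all $2n$ outcomes lie in $[-1,1]$.

A *procedure* consists of a random element $\omega$ whose law does not depend on the outcomes, an assignment $z(\omega)$, and an estimator $\hat\tau$. The law of $z(\omega)$ is called the *design*. The estimator may use $\omega$ and the observed outcomes. The *risk* of a procedure is the supremum of $\mathbb E(\hat\tau-\tau)^2$ under Assumption 1, and the *minimax risk* $R^*$ is the infimum of the risk over all procedures.

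One always has $1/n\le R^*\le4$. The upper bound is attained or beaten by $\hat\tau=0$. For the lower bound, take the outcomes in (1.1) to be independent random signs and note that at least $n$ of them are unobserved.

Throughout, $q'$ is the conjugate exponent of $q$, and

$$\gamma=\frac2q\in[0,1],\qquad r=\frac1{1-\gamma}\in[1,\infty],\qquad\theta=\frac{2-\gamma}{3/2-\gamma}\in\Big[\frac43,2\Big].$$

In statements about algorithms, $q$ is rational or infinite.

### 1.2 Estimation and design

Experiments of this type have been studied extensively, see e.g. [2, 11, 16]. Their minimax theory is recent. Without interference, sharp constants are obtained in [15]. For networks, bounds are given by Kandiros, Harshaw and Sävje [10] and by Karwa and Airoldi [12].

The work closest to ours is [10]. It shows that $R^*$ depends only on a *conflict graph* $H$, which we recall in Section 2. For $q=2$ it proves

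$$\max\Big\{\frac1{\alpha(H)},\frac{\sqrt{d^*}}n\Big\}\lesssim R^*\lesssim\min_B\frac{\lambda_{\max}(H-B)+|B|}n.\tag{1.2}$$

Here $\alpha(H)$ is the independence number, $B$ ranges over vertex sets, and $d^*$ is the largest $k$ such that at least $\sqrt k$ vertices have degree at least $k$. Higher moments are treated in [10] as well. The bounds do not match in general, and the authors conjecture that sharper analyses are computationally hard. We pose this problem in two forms.

- **(I1)** How accurately can $R^*$ be computed in polynomial time?
- **(I2)** If $R^*\le n^{-a}$, which risk can be guaranteed by a design that is sampled in polynomial time?

The hardness of the chromatic number [6] does not answer these questions. For instance, the balanced complete bipartite network is 2-colorable, but its direct effect cannot be estimated consistently. Chen, Valiant and Valiant [4] observe that evaluating a *given* linear estimator under a given sampling scheme is hard to approximate beyond the factor $\pi/2$. That statement does not concern the choice of the design.

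Our procedure parallels the regularized tests of Kretschmann, Wachsmuth and Werner [13]. To infer a linear functional in an inverse problem, they give up the unbiased probe element. They bound the resulting bias by a dual norm of the residual and select the probe by convex optimization. An earlier use of this principle is [5]. In an experiment, the unbiased probe is the Horvitz–Thompson estimator [9]. We regularize it in the same way, and let the convex program select the design as well.

The resulting procedure answers both questions. Put

$$e(a)=\theta\cdot\max\{a-\tfrac12,0\},\qquad0\le a<1.\tag{1.3}$$

Our procedure has risk $O(n^{-e(a)})$ whenever $R^*\le n^{-a}$, and it computes $R^*$ up to a factor $O(\sqrt n)$. We prove that neither exponent can be improved in polynomial time, unless $\mathsf{NP}=\mathsf{RP}$ for (I2) and unless $\mathsf P=\mathsf{NP}$ for (I1).

For $q=2$, the risk guarantee also follows from (1.2) by deleting the vertices of degree larger than $d^*$, and we claim no novelty for it in that case. To our knowledge the matching hardness results are new for every $q$. They require a separate construction from finite geometry.

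### 1.3 Outline

In Section 2 we introduce a family of regularized procedures and bound their risk. In Section 3 we select one of them by convex optimization and compare it with all procedures, linear or not. Section 4 shows that the resulting guarantee is the best one possible in polynomial time, and Section 5 concludes. Appendix A contains the deterministic construction of a set needed in Section 4.

## 2 Regularized estimation

We first recall the reduction to the conflict graph from [10]. Its vertex set is $V=\{1,\dots,n\}\times\{0,1\}$. Two vertices $(i,k)$ and $(j,l)$ are adjacent if $e_{i,k}$ and $e_{j,l}$ disagree somewhere on $N[i]\cap N[j]$. In particular, $(i,0)$ and $(i,1)$ are always adjacent. Set

$$u_{(i,1)}=(2n)^{-1/q}y_i(e_{i,1}),\qquad u_{(i,0)}=-(2n)^{-1/q}y_i(e_{i,0}).$$

Then Assumption 1 reads $\|u\|_q\le1$, and $\tau=(2n)^{1/q}n^{-1}\langle\mathbf 1,u\rangle$.

An assignment $z$ reveals the coordinates of $u$ in the set $I(z)=\{(i,k):z|_{N[i]}=e_{i,k}\}$, which is independent in $H$. Conversely, the exposures in an independent set $I$ are pairwise compatible partial assignments. They therefore extend to an assignment $z$ with $I\subseteq I(z)$, and such a $z$ is found in polynomial time. Outcomes that do not appear in (1.1) can be ignored in upper bounds and set to zero in lower bounds.

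We may thus identify a procedure with a random independent set $I=I(\omega)$ and an estimator $f(\omega,u_I)$ of $\langle\mathbf 1,u\rangle$. Its *rescaled risk* is
$$\rho=\sup_{\|u\|_q\le1}\mathbb E\big(f(\omega,u_I)-\langle\mathbf 1,u\rangle\big)^2.$$
If $S^*$ denotes the infimum of $\rho$ over all procedures, then

$$\text{risk}=(2n)^\gamma n^{-2}\rho,\qquad R^*=(2n)^\gamma n^{-2}S^*.\tag{2.1}$$

A *probe* is a random vector $\Phi\in\mathbb R^V$ supported on $I$, and it defines the estimator $\langle\Phi,u\rangle$. By Hölder's inequality,

$$|\mathbb E\langle\Phi,u\rangle-\langle\mathbf 1,u\rangle|\le\|\mathbb E\Phi-\mathbf 1\|_{q'}\qquad\text{for }\|u\|_q\le1.\tag{2.2}$$

We consider probes with $\mathbb E\Phi=\mathbf 1_W$ for a set $W\subseteq V$, which plays the role of the regularization parameter. Deleting vertices to trade bias for variance also appears in (1.2). Our design is the marking step of Luby's algorithm [14], and it is closely related to the conflict graph design of [11].

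For $v\in W$ let $d_v=d_v^W$ be the degree of $v$ in the induced graph $H[W]$, and put $d_v^W=0$ for $v\notin W$. Fix a total order on $W$ such that $v\prec w$ implies $d_v\le d_w$. Let $N^+(v)$ be the set of neighbors $w\in W$ of $v$ with $v\prec w$.

If $d_v=0$, put $p_v=1$. Otherwise let $p_v$ be the largest power of $1/2$ not exceeding $1/(2d_v)$. Mark each $v\in W$ independently with probability $p_v$, and define

$$I=\{v\in W:v\text{ is marked and no vertex of }N^+(v)\text{ is marked}\},\qquad\Phi_v=\frac{\mathbf 1_{v\in I}}{\mathbb P[v\in I]}\quad(v\in W),\tag{2.3}$$

with $\Phi_v=0$ outside $W$. The set $I$ is independent.

**Theorem 2.1.** *Let $W\subseteq V$. The probe (2.3) satisfies $\operatorname{Var}\langle\Phi,u\rangle\le10\sum_vd_v^Wu_v^2$. Its rescaled risk is at most*
$$U(W):=|V\setminus W|^{2-\gamma}+10\,\|d^W\|_r.$$

*Proof.* Every $w\in N^+(v)$ has $d_w\ge d_v$, so $\sum_{w\in N^+(v)}p_w\le1/2$. Hence
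$$\mathbb P[v\in I]=p_v\prod_{w\in N^+(v)}(1-p_w)\ge p_v/2.$$
This gives $\operatorname{Var}\Phi_v\le8d_v$, where we use that $\Phi_v=1$ if $d_v=0$.

If $v,v'\in W$ are adjacent, then $\Phi_v\Phi_{v'}=0$, so their covariance is $-1$. If they are distinct and not adjacent, put $M=N^+(v)\cap N^+(v')$. Then
$$0\le\operatorname{Cov}(\Phi_v,\Phi_{v'})=\prod_{w\in M}(1-p_w)^{-1}-1\le2\sum_{w\in M}p_w.$$
A given $w$ belongs to $N^+(v')$ for at most $d_w$ vertices $v'$. Therefore
$$\sum_{v'}|\operatorname{Cov}(\Phi_v,\Phi_{v'})|\le8d_v+d_v+2\sum_{w\in N^+(v)}p_wd_w\le10d_v.$$
The variance bound now follows from $|u_vu_{v'}|\le(u_v^2+u_{v'}^2)/2$.

Since $r$ is conjugate to $q/2$, we have $\sum_vd_vu_v^2\le\|d^W\|_r\|u\|_q^2$. By (2.2), the squared bias is at most $|V\setminus W|^{2/q'}=|V\setminus W|^{2-\gamma}$. ∎

**Remark 2.2.** As in [13], every $W$ also yields a valid test. Let
$$c=|V\setminus W|^{1/q'}+(10\|d^W\|_r/\alpha)^{1/2}.$$
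By Chebyshev's inequality, rejecting $H_0:\tau\le0$ when $\langle\Phi,u\rangle>c$ has level at most $\alpha$. The power is at least $1-\alpha$ when $\langle\mathbf 1,u\rangle>2c$.

The next example shows that the bias cannot be dispensed with.

**Example 2.3.** Let $k=\lfloor n^{(1-\gamma)/(2-\gamma)}\rfloor$ units, called hubs, be adjacent to all other units, and let there be no further edges. Consider the direct effect. After deleting the $2k$ vertices that belong to hubs, $H$ is a perfect matching. Theorem 2.1 and (2.1) then give risk $O(1/n)$.

Now take any design and any probe with $\mathbb E\Phi=\mathbf 1$. Let $\beta>0$ be the probability that $I$ contains a vertex $(i,1)$ of a hub. On this event $I$ contains no other vertex.

- If $u$ is constant on the vertices $(i,1)$ of the non-hubs and zero elsewhere, we obtain $\rho\ge\beta(n-k)^{2-\gamma}$.
- If $u$ is constant on the vertices $(i,1)$ of the hubs and zero elsewhere, the Cauchy–Schwarz inequality gives $\rho\ge k^{2-\gamma}(1-\beta)/\beta$.

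Together these imply $\rho\gtrsim(kn)^{1-\gamma/2}$. Every unbiased probe thus has risk $\gtrsim n^{-1/2}$.

## 3 Optimal regularized estimation

To choose $W$, we replace $\mathbf 1_W$ by a vector $s\in[0,1]^V$ and minimize

$$J(s):=\|\mathbf 1-s\|_{q'}^2+\|\delta(s)\|_r,\qquad\delta_v(s):=\sum_{w\sim v}(s_v+s_w-1)_+.\tag{3.1}$$

The first term is the squared dual norm of the residual in (2.2), and the second stands for the variance. Each $\delta_v$ is convex and non-negative, and $\|\cdot\|_r$ is monotone on the non-negative orthant. Hence $J$ is convex. Note that

$$J(\mathbf 1_W)=|V\setminus W|^{2-\gamma}+\|d^W\|_r.\tag{3.2}$$

**Lemma 3.1.** *Let $s\in[0,1]^V$ and $W=\{v:s_v\ge2/3\}$. Then $U(W)\le30J(s)$.*

*Proof.* Coordinatewise we have $\mathbf 1_{V\setminus W}\le3(\mathbf 1-s)$ and $d^W\le3\delta(s)$. ∎

To compare $\min J$ with $S^*$, we need two lower bounds that hold for arbitrary estimators. The first says that few vertices can be observed rarely. It uses a beta-binomial prior, as is classical in survey sampling [8].

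**Lemma 3.2.** *For every procedure and every set $X\subseteq V$ of size $x\ge1$,*
$$\rho\ge\frac23\,x^{1-\gamma}\;\mathbb E\left[\frac{x-|I\cap X|}{|I\cap X|+2}\right].$$
*In particular, $S^*\ge2/9$.*

*Proof.* Let $\vartheta$ be uniform on $[0,1]$. Given $\vartheta$, let $(\beta_v)_{v\in X}$ be independent Bernoulli variables with mean $\vartheta$. Set $u_v=x^{-1/q}(2\beta_v-1)$ on $X$ and $u_v=0$ elsewhere, so that $\|u\|_q=1$.

Condition on $\omega$ and write $i=|I\cap X|$. The number $l$ of observed successes is uniform on $\{0,\dots,i\}$, and the posterior variance of $\vartheta$ is
$$\frac{(l+1)(i-l+1)}{(i+2)^2(i+3)}.$$
Its mean over $l$ is $1/(6(i+2))$. Moreover $\mathbb E[\vartheta(1-\vartheta)]=1/6$. The expected posterior variance of $\langle\mathbf 1,u\rangle$ therefore equals
$$4x^{-\gamma}\left(\frac{x-i}6+\frac{(x-i)^2}{6(i+2)}\right)=\frac23\,x^{-\gamma}(x+2)\,\frac{x-i}{i+2}.$$
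This is a lower bound for the conditional Bayes risk, and averaging over $\omega$ gives the inequality. For the last claim, let $X$ be an edge of $H$, so that $x=2$ and $i\le1$. ∎

The second bound says that frequently observed vertices cannot span many conflicts, because observing a vertex hides all of its neighbors. We make a Gaussian prior bounded by taking signs, a device familiar from semidefinite rounding [17].

**Lemma 3.3.** *If a procedure satisfies $\mathbb P[v\in I]\ge\iota$ for all $v\in W$, then*
$$\rho\ge\frac{\iota}{2\pi}\,\|d^W\|_r.$$

*Proof.* We may discard the isolated vertices of $H[W]$ and assume that $W\neq\emptyset$. Write $d=d^W$ and use the order $\prec$ from Section 2. Let $d_v^-$ be the number of neighbors $w\in W$ of $v$ with $w\prec v$.

Choose $\zeta\ge0$ on $W$ with $\|\zeta\|_{q/2}=1$ and $\langle\zeta,d\rangle=\|d\|_r$, such that $\zeta_v$ is a non-decreasing function of $d_v$. For $r<\infty$ take $\zeta_v\propto d_v^{r-1}$. For $r=\infty$ take the uniform distribution on the vertices of largest degree. Then
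$$\|d\|_r=\sum_{\{v,w\}\in E(H[W])}(\zeta_v+\zeta_w)\le2\sum_v\zeta_vd_v^-.$$
By the Cauchy–Schwarz inequality,

$$\sum_v\frac{\zeta_v(d_v^-)^2}{d_v}\ge\frac{(\sum_v\zeta_vd_v^-)^2}{\sum_v\zeta_vd_v}\ge\frac{\|d\|_r}4.\tag{3.3}$$

Let $(g_v)_{v\in W}$ be independent standard normal variables. For $w\in W$ define
$$\sigma_w^2=\sum_{v\in N^+(w)}\frac{\zeta_v}{d_v},\qquad u_w=\sigma_w\operatorname{sign}\Big(\sum_{v\in N^+(w)}\sqrt{\zeta_v/d_v}\;g_v\Big),$$
and let $u$ vanish outside $W$.

The matrix with entries $\mathbf 1_{v\in N^+(w)}/d_v$ has column sums at most one. Its row sums are also at most one, since $d_v\ge d_w$ for $v\in N^+(w)$. It is therefore a contraction on $\ell^{q/2}$. Hence $\|u\|_q^2\le\|(\sigma_w^2)_w\|_{q/2}\le1$.

Gaussian regression gives $\mathbb E[u_wg_v]=\sqrt{2/\pi}\,\sqrt{\zeta_v/d_v}$ for $v\in N^+(w)$, and $\mathbb E[u_wg_v]=0$ otherwise.

Now condition on $\omega$ and let $v\in I\cap W$. Only neighbors of $v$ depend on $g_v$, and none of them lies in $I$. So $f(\omega,u_I)$ is independent of $g_v$. The error $\Delta=\langle\mathbf 1,u\rangle-f(\omega,u_I)$, which we may assume to be square integrable, thus satisfies
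$$\mathbb E[\Delta g_v\mid\omega]=\sqrt{2/\pi}\;d_v^-\sqrt{\zeta_v/d_v}.$$
Bessel's inequality yields
$$\mathbb E[\Delta^2\mid\omega]\ge\frac2\pi\sum_{v\in I\cap W}\frac{\zeta_v(d_v^-)^2}{d_v}.$$
Average over $\omega$ and apply (3.3). ∎

**Theorem 3.4.** *It holds that*
$$\frac{S^*}{30}\le\min_{s\in[0,1]^V}J(s)\le192\,(S^*)^\theta.$$

*Proof.* The first inequality follows from Theorem 2.1 and Lemma 3.1. For the second, take any procedure with $\rho<\infty$ and define $h$ by $h^{3/2-\gamma}=8\rho$. Lemma 3.2 gives $h\ge1$. Set
$$\iota=\frac1{2\sqrt h},\qquad B=\{v:\mathbb P[v\in I]<\iota\}.$$

We claim that $|B|<h$. Suppose that $x=|B|\ge h$. The function $i\mapsto(x-i)/(i+2)$ is convex and decreasing, and $\mathbb E|I\cap B|\le x\iota\le x/2$. By Lemma 3.2 and Jensen's inequality,
$$\rho\ge\frac{x^{2-\gamma}}{3(x\iota+2)}\ge\frac{h^{2-\gamma}}{3(\sqrt h/2+2)}\ge\frac{h^{3/2-\gamma}}{7.5}>\rho.$$
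The second step uses that $x^{2-\gamma}/(x\iota+2)$ increases with $x$. This contradiction proves the claim.

Lemma 3.3 applied to $W=V\setminus B$ gives $\|d^W\|_r\le4\pi\sqrt h\,\rho=\frac\pi2h^{2-\gamma}$. With (3.2) and $\theta\le2$ we conclude that
$$J(\mathbf 1_W)\le3h^{2-\gamma}=3(8\rho)^\theta\le192\rho^\theta.$$
Finally let $\rho\searrow S^*$. ∎

**Theorem 3.5.** *There are an absolute constant $C$ and a polynomial-time algorithm with the following property. Given a network and the exposures, it returns a procedure that runs in polynomial time and a number $\bar R$ such that*
$$R^*\le\text{risk}\le\bar R\le C\min\big\{(\sqrt n\,R^*)^\theta,\,1\big\}\le C\sqrt n\,R^*.$$
*In particular, the risk is at most $Cn^{-e(a)}$ whenever $R^*\le n^{-a}$.*

*Proof.* The function $J$ is convex and $O(n^2)$-Lipschitz on $[0,1]^V$. By Theorem 3.4 and Lemma 3.2, $\min J\ge1/135$. The projected subgradient method attains any fixed additive accuracy in polynomially many steps [3, Section 3.1]. We thus obtain $s$ with $J(s)\le2\min J$ in polynomial time.

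Let $W$ be as in Lemma 3.1 and use the procedure (2.3). Let $\bar R$ be $(2n)^\gamma n^{-2}U(W)$, rounded up within a factor of two. The risk is at most $\bar R$ by Theorem 2.1. Since $J(0)=(2n)^{2-\gamma}$, Theorem 3.4 gives
$$U(W)\le60\min\big\{192(S^*)^\theta,\,(2n)^{2-\gamma}\big\}.$$
Now insert (2.1) and use $(2-\gamma)(\theta-1)=\theta/2$. The last inequality of the theorem holds because $\min\{x^\theta,1\}\le x$ for all $x\ge0$. ∎

## 4 Computability

We now show that Theorem 3.5 is optimal, already for the direct effect. We reduce from 3-colorability, which is NP-complete [7].

Given a graph $F$, we build a network with one group of units for each vertex of $F$. If $F$ is 3-colorable, all groups can be sampled accurately at the same time. Otherwise, every assignment leaves some group almost unobserved.

The main difficulty is that a single large independent set does not give a small risk. One needs a random independent set whose membership indicators are weakly correlated, so the coloring has to be hidden by randomization. Randomized witnesses serve a related purpose in [6], but we need no PCP theorem.

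### 4.1 Lines with prescribed slopes

Fix an integer $t\ge6$. Let $\mathbb F$ be the field with $Q=3^{t\ell}$ elements, where $\ell\ge1$, and let $\operatorname{Tr}:\mathbb F\to\mathbb F_3$ be the trace. The *slope* of $(x_1,x_2)\in\mathbb F^2$ with $x_1\neq0$ is $x_2/x_1$.

We call a set of $t^2$ elements of $\mathbb F\setminus\{0\}$ *realizable* if it is the set of slopes of the $t^2$ differences $P_i-P_j'$ for some points $P_1,\dots,P_t,P'_1,\dots,P'_t\in\mathbb F^2$. The following lemma is proved in Appendix A.

**Lemma 4.1.** *One can compute deterministically, in time $Q^{O(t)}$, a set $D\subseteq\mathbb F\setminus\{0\}$ with $|D|\ge\frac12Q^{1-4/t}$ that has no realizable subset.*

Fix such a set $D$ and put $K=t^6$. Two points are *joined* if their difference is $(x,\mu x)$ for some $x\in\mathbb F$ and $\mu\in D$. Equal points are joined.

**Lemma 4.2.** *Let $m\ge2$ and let $A_1,\dots,A_m\subseteq\mathbb F^2$ each have more than $K$ points. Suppose that every point of $A_1$ is joined to every point of $A_2\cup\dots\cup A_m$. Then some line with slope in $D$ meets all of $A_1,\dots,A_m$.*

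*Proof.* We first prove the following claim. If $j\ge2$ and $T\subseteq A_j$ has $t$ points, then $A_1$ is covered by at most $t^3$ lines, each of which meets $T$.

Choose a maximal sequence $P_1,\dots,P_i$ in $A_1\setminus T$ such that the $it$ differences $P_l-P'$, with $l\le i$ and $P'\in T$, have pairwise distinct slopes. All these slopes belong to $D$. Since $D$ has no realizable subset, $i\le t-1$.

Consider the lines through two points of $T$, together with the lines through one point of $T$ that have one of these $it$ slopes. Their number is at most $\binom t2+t^2(t-1)\le t^3$. A point of $A_1$ on none of them lies outside $T$, and its slopes to the points of $T$ are pairwise distinct and new. It would extend the sequence, which proves the claim.

As $|A_1|>t^6$, the claim shows that some line $L$ contains more than $t^3$ points of $A_1$. Suppose that some $A_j$ with $j\ge2$ has $t$ points outside $L$, and apply the claim to these points. All covering lines differ from $L$, so they cover at most $t^3$ points of $L$. This is a contradiction, and hence $L$ meets every $A_j$.

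Finally, $L$ contains a point of $A_2$ and a different point of $A_1$. These are joined, so the slope of $L$ lies in $D$. ∎

### 4.2 The network

Let $F$ be a graph on $\{1,\dots,m\}$ with $m\ge2$. Put $k=mQ^2$ and let $n\ge k$. The network $G$ has $n-k$ isolated units and $k$ *core* units $(j,P)$, where $1\le j\le m$ and $P\in\mathbb F^2$. The core units with first coordinate $j$ form *group* $j$.

There are no edges within a group. For $j\neq j'$, the units $(j,P)$ and $(j',P')$ are **non-adjacent** if and only if there are $x\in\mathbb F$ and $\mu\in D$ such that

$$P-P'=(x,\mu x),\qquad\text{and in addition }\operatorname{Tr}(\mu^2x)\neq0\text{ if }\{j,j'\}\in E(F).\tag{4.1}$$

**Lemma 4.3.** *If $F$ is 3-colorable, then the direct effect on $G$ satisfies*
$$R^*\le\frac{32}{|D|}\Big(\frac kn\Big)^{2-\gamma}+\frac4n.$$

*Proof.* Let $\kappa:\{1,\dots,m\}\to\mathbb F_3$ be a proper coloring. Draw $\mu\in D$, $b\in\mathbb F$ and $c\in\mathbb F_3$ independently and uniformly, and put
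$$A_j=\{(x,\mu x+b):\operatorname{Tr}(\mu^2x)=c+\kappa(j)\},\qquad A=\bigcup_j\{j\}\times A_j.$$
By (4.1), $A$ is independent in $G$.

Treat each unit of $A$ and each isolated unit independently with probability $1/2$, and treat no other unit. Every unit $i$ that is isolated or lies in $A$ then has exposure $e_{i,z_i}$. We use the estimator
$$f=6Q\sum_{i\in A}u_{(i,z_i)}+2\sum_{i\text{ isolated}}u_{(i,z_i)}.$$

We first analyze a single group. Given $\mu$, the set $A_j$ is a uniformly distributed coset of the subgroup
$$\Gamma_\mu=\{(x,\mu x):\operatorname{Tr}(\mu^2x)=0\},$$
which has index $3Q$ in $\mathbb F^2$. For $g:\mathbb F^2\to\mathbb R$ and an additive character $\chi$, let $\hat g(\chi)=\sum_Pg(P)\overline{\chi(P)}$. By Fourier inversion,
$$3Q\sum_{P\in P_0+\Gamma_\mu}g(P)=\sum_{\chi\in\Gamma_\mu^\perp}\hat g(\chi)\chi(P_0).$$
Given $\mu$, the variable $3Q\sum_{P\in A_j}g(P)$ therefore has mean $\sum_Pg(P)$ and variance $\sum_{\chi\in\Gamma_\mu^\perp\setminus\{1\}}|\hat g(\chi)|^2$.

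The characters of $\mathbb F^2$ are
$$\chi_{\xi,\eta}(x_1,x_2)=\exp\big(2\pi\mathrm i\operatorname{Tr}(\xi x_1+\eta x_2)/3\big),\qquad\xi,\eta\in\mathbb F.$$
Since the trace form is non-degenerate, $\chi_{\xi,\eta}\in\Gamma_\mu^\perp$ if and only if $\xi+\eta\mu=c'\mu^2$ for some $c'\in\mathbb F_3$. For $(\xi,\eta)\neq(0,0)$, these three equations have at most $1+2+2=5$ solutions $\mu$ in total. Parseval's identity then gives

$$\operatorname{Var}\Big(3Q\sum_{P\in A_j}g(P)\Big)\le\frac{5Q^2}{|D|}\|g\|_2^2.\tag{4.2}$$

Write $u=u^{\rm c}+u^{\rm iso}$ for the parts of $u$ that belong to core units and to isolated units. Put $g_i=u_{(i,0)}+u_{(i,1)}$. Then
$$\mathbb E[f\mid A]=3Q\sum_{i\in A}g_i+\sum_{i\text{ isolated}}g_i,$$
so $f$ is unbiased. Applying (4.2) in each group, and the Cauchy–Schwarz inequality across the $m$ groups, we find
$$\operatorname{Var}\big(\mathbb E[f\mid A]\big)\le\frac{5mQ^2}{|D|}\sum_{i\text{ core}}g_i^2\le\frac{10k}{|D|}\|u^{\rm c}\|_2^2.$$
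Each core unit lies in $A$ with probability $1/(3Q)$. Hence
$$\mathbb E\operatorname{Var}(f\mid A)=3Q\sum_{i\text{ core}}(u_{(i,1)}-u_{(i,0)})^2+\sum_{i\text{ isolated}}(u_{(i,1)}-u_{(i,0)})^2\le6Q\|u^{\rm c}\|_2^2+2\|u^{\rm iso}\|_2^2.$$
Since $Q\le k/|D|$, Hölder's inequality yields
$$\rho\le\frac{16k}{|D|}(2k)^{1-\gamma}+2(2n)^{1-\gamma}.$$
The claim follows from (2.1). ∎

Let $\mathcal Z$ be the set of assignments under which every group contains more than $K$ units $i$ with exposure $e_{i,1}$. Membership in $\mathcal Z$ can be decided in polynomial time.

**Lemma 4.4.**

1. *If $\mathcal Z\neq\emptyset$, then $F$ is 3-colorable.*
2. *If $Q^2\ge2K$, then every procedure with $\mathbb P[z\in\mathcal Z]\le1/2$ has risk at least*
$$\frac1{6m(K+2)}\Big(\frac{Q^2}n\Big)^{2-\gamma}.$$

*Proof.* (1) Fix $z\in\mathcal Z$. Let $A_j$ be the set of points $P$ such that the unit $i=(j,P)$ has exposure $e_{i,1}$. Two such units are never adjacent in $G$. By (4.1), points from different sets $A_j$ are joined.

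Lemma 4.2 provides $\mu\in D$, $b\in\mathbb F$ and points $(x_j,\mu x_j+b)\in A_j$ for all $j$. Let $\{j,j'\}\in E(F)$. The two corresponding units satisfy (4.1) with some $x\neq0$. Necessarily $x=x_j-x_{j'}$, and the slope in (4.1) is $\mu$. So $\operatorname{Tr}(\mu^2(x_j-x_{j'}))\neq0$, and $j\mapsto\operatorname{Tr}(\mu^2x_j)$ is a proper 3-coloring.

(2) Let $X_j=\{(i,1):i\text{ belongs to group }j\}$. For some $j$, the event $|I(z)\cap X_j|\le K$ has probability at least $1/(2m)$. Lemma 3.2 with $x=Q^2$ gives
$$\rho\ge\frac23\,Q^{2-2\gamma}\cdot\frac1{2m}\cdot\frac{Q^2-K}{K+2}\ge\frac{Q^{4-2\gamma}}{6m(K+2)}.$$
Now apply (2.1). ∎

### 4.3 Optimality in polynomial time

**Theorem 4.5.** *Let $q\in[2,\infty]$, $a\in[0,1)$ and $\varepsilon>0$, and let $e(a)$ be as in (1.3). For the direct effect, the following statements hold.*

1. *There is a deterministic polynomial-time map from graphs $F$ to networks $G$ such that $R^*\le n^{-a}$ if $F$ is 3-colorable, and $R^*\ge n^{-e(a)-\varepsilon}$ otherwise.*
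2. *Suppose that a randomized polynomial-time algorithm maps each network to an assignment. Suppose further that, on all sufficiently large networks with $R^*\le n^{-a}$, the resulting design has risk at most $n^{-e(a)-\varepsilon}$ together with some estimator, which need not be efficient. Then $\mathsf{NP}=\mathsf{RP}$.*

*Proof.* For $\lambda\ge2$ define
$$e_\lambda=\frac{(2-\gamma)(\lambda-2)}\lambda,\qquad a_\lambda=e_\lambda+\frac1\lambda.$$
Then $e_\lambda=\theta(a_\lambda-\frac12)$. As $\lambda$ runs through $[2,\infty)$, the number $a_\lambda$ increases continuously from $1/2$ towards $2-\gamma\ge1$. We can therefore fix a rational $\lambda>2$ with $a_\lambda>a$ and $e_\lambda<e(a)+\varepsilon$. Next fix $t\ge6$ so large that

$$\lambda a_\lambda-\frac4t>a\Big(\lambda+\frac1t\Big),\qquad\lambda e_\lambda+\frac3t<\lambda\big(e(a)+\varepsilon\big).\tag{4.3}$$

Given $F$ with $m\ge2$ vertices, let $Q$ be the smallest power of $3^t$ with $Q\ge\max\{m^t,Q_0\}$, where $Q_0$ is a sufficiently large constant. Set $n=m\lceil Q^\lambda\rceil$. Then
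$$Q^\lambda\le n\le2Q^{\lambda+1/t},\qquad k/n\le Q^{2-\lambda}.$$
By Lemma 4.1, the network of Section 4.2 can be constructed in time polynomial in $m$.

If $F$ is 3-colorable, Lemmas 4.1 and 4.3 give

$$R^*\le64\,Q^{-\lambda a_\lambda+4/t}+\frac4n\le n^{-a}.\tag{4.4}$$

The last step holds for large $Q_0$, by the first inequality in (4.3) and because $a<1$.

For arbitrary $F$, Lemma 4.4 (2) shows that every procedure with $\mathbb P[z\in\mathcal Z]\le1/2$ satisfies

$$\text{risk}\ge\frac{Q^{-\lambda e_\lambda-3/t}}{24(K+2)}>n^{-e(a)-\varepsilon}.\tag{4.5}$$

Here the last step holds for large $Q_0$ by the second inequality in (4.3). If $F$ is not 3-colorable, then $\mathcal Z=\emptyset$, and (4.5) applies to all procedures. This proves (1).

For (2), run the given algorithm on $G$ and accept if and only if $z\in\mathcal Z$. If $F$ is not 3-colorable, we never accept. If $F$ is 3-colorable, then (4.4) shows that the assumed risk bound applies, and (4.5) forces $\mathbb P[z\in\mathcal Z]>1/2$. Hence 3-colorability belongs to $\mathsf{RP}$. ∎

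Theorem 3.5 and Theorem 4.5 (2) together answer (I2). The answer to (I1) follows.

**Corollary 4.6.** *Let $q\in[2,\infty]$ and $\varepsilon>0$. A number $\bar R$ with $R^*\le\bar R\le C\sqrt n\,R^*$ can be computed in polynomial time. If a number $\bar R$ with $R^*\le\bar R\le n^{1/2-\varepsilon}R^*$ can be computed in deterministic polynomial time, even just for the direct effect, then $\mathsf P=\mathsf{NP}$.*

*Proof.* The first claim is part of Theorem 3.5. For the second, apply Theorem 4.5 (1) with $a=1/2$ and with $\varepsilon/2$ in place of $\varepsilon$. Then $\bar R\le n^{-\varepsilon}$ if $F$ is 3-colorable, and $\bar R\ge n^{-\varepsilon/2}$ otherwise. ∎

**Remark 4.7.** For $q=2$, a minimax risk of $\kappa/n$ becomes $\kappa^2/n$ in polynomial time. Up to factors $n^\varepsilon$, the gap between $\sqrt{d^*}/n$ and the upper bound in (1.2) is thus unavoidable. For bounded outcomes, a minimax risk close to $n^{-1}$ only guarantees a risk close to $n^{-2/3}$ in polynomial time. For every $q$, a polynomial rate of convergence can be guaranteed efficiently on the class $R^*\le n^{-a}$ if $a>1/2$, and not if $a\le1/2$ unless $\mathsf{NP}=\mathsf{RP}$.

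## 5 Conclusion and outlook

On networks with minimax risk at most $n^{-a}$, the best exponent that can be guaranteed in polynomial time is $e(a)$, provided that $\mathsf{NP}\neq\mathsf{RP}$. It is attained by a regularized probe that comes from the convex functional (3.1). By Example 2.3, unbiased probes do not attain it in general. The obstruction to doing better lies in the design alone, since Theorem 4.5 places no restriction on the estimator.

Our hardness results hold in the worst case over networks and up to factors $n^\varepsilon$. Smaller gains, and better guarantees on special classes of networks, are not excluded. Moreover, Theorem 3.5 covers every effect of the form (1.1), whereas our reduction uses the direct effect. We do not know whether the same exponent is optimal when one restricts attention to the effect of treating all units versus none.

## Appendix A. Construction of the slopes

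*Proof of Lemma 4.1.* We use the deletion method and derandomize it by conditional expectations, see [1].

A realizable set is determined by $2t$ points of $\mathbb F^2$. There are thus at most $Q^{4t}$ such sets, and they can be listed in time $Q^{O(t)}$.

Let $D_0$ contain each element of $\mathbb F\setminus\{0\}$ independently with probability $p=Q^{-4/t}=3^{-4\ell}$. Let $Y$ be $|D_0|$ minus the number of realizable subsets of $D_0$. Each realizable set has $t^2$ elements, so
$$\mathbb EY\ge p(Q-1)-Q^{4t}p^{t^2}\ge Q^{1-4/t}-2\ge\tfrac12Q^{1-4/t}.$$
The last step uses $Q^{1-4/t}=3^{\ell(t-4)}\ge9$.

Decide the membership of the elements one at a time, always choosing a value that does not decrease the conditional expectation of $Y$. Each conditional expectation is a sum of $Q^{O(t)}$ explicit rational numbers. We end with a set $D_0$ for which $Y\ge\frac12Q^{1-4/t}$. Deleting one element from each of its realizable subsets gives $D$. ∎

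## References

[1] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[2] P. M. Aronow and C. Samii, Estimating average causal effects under general interference, with application to a social network experiment, *Ann. Appl. Stat.* 11 (2017).

[3] S. Bubeck, Convex optimization: algorithms and complexity, *Found. Trends Mach. Learn.* 8 (2015).

[4] J. Y. Chen, G. Valiant and P. Valiant, Worst-case analysis for randomly collected data, *NeurIPS* 2020, arXiv:1911.03605.

[5] D. L. Donoho, Statistical estimation and optimal recovery, *Ann. Statist.* 22 (1994).

[6] U. Feige and J. Kilian, Zero knowledge and the chromatic number, *J. Comput. System Sci.* 57 (1998).

[7] M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, *Theoret. Comput. Sci.* 1 (1976).

[8] J. L. Hodges and E. L. Lehmann, Minimax estimation in simple random sampling, in *Statistics and Probability: Essays in Honor of C. R. Rao*, North-Holland, 1982.

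[9] D. G. Horvitz and D. J. Thompson, A generalization of sampling without replacement from a finite universe, *J. Amer. Statist. Assoc.* 47 (1952).

[10] V. Kandiros, C. Harshaw and F. Sävje, A design-based minimax theory for network experiments, arXiv:2608.04909, 2026.

[11] V. Kandiros, C. Pipis, C. Daskalakis and C. Harshaw, The conflict graph design: estimating causal effects under arbitrary neighborhood interference, arXiv:2411.10908, 2024.

[12] V. Karwa and E. M. Airoldi, Minimax designs and estimators for causal inference under network interference, arXiv:2611.08560, 2026.

[13] R. Kretschmann, D. Wachsmuth and F. Werner, Optimal regularized hypothesis testing in statistical inverse problems, *Inverse Problems* 40 (2024).

[14] M. Luby, A simple parallel algorithm for the maximal independent set problem, *SIAM J. Comput.* 15 (1986).

[15] T. Sudijono, E. Dobriban and E. Tchetgen Tchetgen, Sharp minimax theory for randomized experiments, arXiv:2608.13822, 2026.

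[16] J. Ugander, B. Karrer, L. Backstrom and J. Kleinberg, Graph cluster randomization: network exposure to multiple universes, *KDD* 2013.

[17] Yu. Nesterov, Semidefinite relaxation and nonconvex quadratic optimization, *Optim. Methods Softw.* 9 (1998).
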